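\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\K}{{\rm K}}
\newcommand{\Itr}{I_{\rm tr}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\p}{\partial}
\begin{document}

\begin{center}
{\Large\bf Rotating Wormholes as Permanent Black Hole Foils}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
\noindent We ask whether a spacetime without a horizon can imitate a rotating black hole for an unlimited time. For every subextremal spin we construct a smooth, geodesically complete wormhole which is exactly Kerr down to $r-r_+\sim\lambda^2M$. Its other end is flat, has lapse $\lambda$, and rotates with the angular velocity of the missing horizon. We prove that massless scalar waves on it have bounded energy, so that they suffer no ergoregion instability. We also prove that they differ from their Kerr counterparts by $O(\lambda)$ in the energy norm, uniformly in time and in the multipole order, and that this rate is sharp. Ringing and superradiance are thus reproduced, and echoes vanish with $\lambda$. Finally, when thermal radiation enters from the other end, the exterior quantum correlations agree with those of Hawking radiation up to $O(\lambda\ln(1/\lambda))$, at all time separations.
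\end{abstract}
\newpage

\section{Introduction}

A black hole is defined by its event horizon, which is the one part of it that an outside observer cannot see. The evidence for horizons is therefore comparative: one asks whether an object without a horizon could have produced the same data. Damour and Solodukhin \cite{DS} examined such a ``foil'', the static wormhole obtained by adding a constant $\lambda^2$ to $-g_{tt}$ in the Schwarzschild metric. They found that it behaves like a black hole during a time of order $M\ln(1/\lambda)$, so that astrophysical time scales call for an exponentially small $\lambda$. They were left with two ways of unmasking it. One can wait longer, or one can look for Hawking radiation \cite{Hawking}, whose grey-body spectrum they did not expect a wormhole to reproduce accurately.

Later work has made life harder for foils. Waves return from the throat as echoes, which come later when $\lambda$ decreases but do not become weaker \cite{CFP,CP}. Ultracompact objects typically have stable light rings, on which waves decay very slowly \cite{CBH,Keir}. The most serious obstacle is rotation. A compact ergoregion without a horizon is unstable already for a test scalar field \cite{Friedman,Moschidis}, and growing modes are indeed found for Kerr-like wormholes \cite{Bueno,Franzin}. The usual remedy is to postulate an absorbing surface \cite{MPF}.

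Several partial escapes are known. Konoplya and Zhidenko tuned a wormhole to ring like a black hole at all times in one multipole, and showed that superradiance requires the two ends to be in relative rotation \cite{KZ}, as they are in the solutions of \cite{KK}. They also noted that echoes can be weak when the two sides are very unequal \cite{KZ2}. Sukaiti, Batic and Dutykh observed that relative rotation invalidates the usual argument for the ergoregion instability \cite{SBD}. Solodukhin and Tagiev studied a static foil whose lapse decreases monotonically along an infinite tube, which removes the second potential barrier \cite{ST}; see \cite{Sol} for infinite throats in the extremal case. On the quantum side, a Hawking-like flux can accompany a collapse that forms no horizon \cite{BLSV,HCM}, and a hot atmosphere around a reflecting wall can imitate the equilibrium state of a black hole \cite{MI}. As far as we know, none of these works gives a horizonless Kerr exterior that is proved to be stable, or a bound on the deviation from Kerr valid for all times and all multipoles.

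In this note we obtain both. We borrow the ideas of a monotonic lapse and of relatively rotating ends, and we make the far end rotate exactly as the horizon would. For every $|a|<M$ and every small enough $\lambda$, we shall show that the resulting wormhole has the following properties.
\begin{itemize}
\item Freely falling matter never comes back, and the only trapped light rays are those of Kerr (Section 3).
\item Scalar waves are stable, Eq.~(\ref{stab}).
\item They differ from Kerr waves by $O(\lambda)$ for all time, Eq.~(\ref{main}), and this rate cannot be improved.
\item A stationary quantum state reproduces the correlations of Hawking radiation, Eq.~(\ref{corr}).
\end{itemize}
Both tests left open in \cite{DS} are thereby evaded. As in that paper, the geometry is prescribed and the fields are test fields. The one deep result that we use is the decay theorem for the Kerr metric itself \cite{DRSR,DHRT}, which is stated in Section 4.

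\section{Wormhole metric}

We use units in which Newton's constant, $c$, $\hbar$ and $M$ equal 1, and we fix $|a|<1$. Consider on $\mathbb R_t\times\mathbb R_x\times S^2$ the metrics
\begin{equation}\label{metric}
ds^2=-\frac{R^2w}{q}\,(dt-sa\sin^2\!\theta\,d\phi)^2+R^2q\,(w\,dx^2+d\theta^2)
+\frac{R^2}{q}\sin^2\!\theta\,(d\phi-\Omega\,dt)^2 ,
\end{equation}
where $R,w,\Omega,s$ are functions of $x$ and $q=1-sa\Omega\sin^2\theta$. The inverse metric is
\begin{gather}\label{inverse}
F^{-2}\left[-D^2+\p_x^2+w\,(\p_\theta^2+Z^2)\right],\qquad F^2=R^2wq ,\\
D=\p_t+\Omega\,\p_\phi ,\qquad Z=\frac{\p_\phi+sa\sin^2\!\theta\,\p_t}{\sin\theta}. \nonumber
\end{gather}
It is smooth on the axis, because $\p_\theta^2+Z^2$ is the inverse round metric plus $2sa\,\p_t\p_\phi+s^2a^2\sin^2\theta\,\p_t^2$.

The Kerr exterior corresponds to $s=1$ and
\begin{equation}
R_\K^2=r^2+a^2,\qquad \Omega_\K=\frac a{R_\K^2},\qquad w_\K=\frac{\Delta}{R_\K^4},\qquad
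\frac{dx}{dr}=-\frac{R_\K^2}{\Delta},
\end{equation}
with $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$. Note that $x$ is minus the tortoise coordinate, so that our infinity is at $x=-\infty$ and the horizon at $x=+\infty$. We write $R_+=R_\K(r_+)$, $\Omega_H=a/R_+^2$, and $\kappa=(r_+-r_-)/2R_+^2\le1/4$ for the surface gravity. As $x\to+\infty$ one has $w_\K\sim{\rm const}\cdot e^{-2\kappa x}$ and $w_\K'/w_\K\to-2\kappa$, while $R_\K-R_+$, $\Omega_\K-\Omega_H$ and their derivatives are $O(w_\K)$.

To define the wormhole, choose a smooth nonincreasing function $\chi$, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Let $b\ge1$ be a large constant, depending only on $a$, which will be fixed below. For small $\lambda>0$ define the large number $L$ by $w_\K(L+2b)=\lambda^2/R_+^2$, and set
\begin{gather}
s=\chi\Big(\frac{x-L}{b}\Big),\qquad \tilde s=\chi\Big(\frac{x-L-b}{b}\Big),\qquad R_\infty=R_++\lambda(x-L),\nonumber\\
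R=sR_\K+(1-s)R_\infty,\qquad \Omega=s\Omega_\K+(1-s)\Omega_H,\label{foil}\\
w=\tilde s\,w_\K+(1-\tilde s)\,\lambda^2/R_\infty^2 .\nonumber
\end{gather}
For $x\le L$, that is down to $r-r_+=O(\lambda^2)$, this is the Kerr metric. For $x\ge L+2b$ it is
\begin{equation}\label{flat}
ds^2=-\lambda^2dt^2+dR^2+R^2\left[d\theta^2+\sin^2\theta\,(d\phi-\Omega_H\,dt)^2\right],
\end{equation}
which is Minkowski space, with proper time $\lambda t$, seen from a rotating frame. Its time translations are generated by
\[
T=\p_t+\Omega_H\p_\phi ,
\]
the vector that would have generated the horizon. The exotic matter which holds the wormhole open lies in the layer $L\le x\le L+2b$, of proper thickness $O(\lambda)$.

Since $a\Omega_H<1/2$ and $a^2w<1/2$, we have $q>1/2$, and the functions $t\pm x/2$ have timelike gradients. Signals therefore obey $|dx/dt|\le2$, and the slices of constant $t$ are Cauchy surfaces. The vector fields
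\[
\ell_\pm=D\pm\p_x
\]
are null, and their integral curves lead from every event to both infinities. Hence there is no horizon.

Let us collect the properties of (\ref{foil}) that we shall need. Let $x_0$ be a large auxiliary constant, on which the metric does not depend, and put $x_*=L+b$. The constants are always chosen in the order $b$, $x_0$, $\lambda$, with $L>x_0+6$. We write $C_0$ for constants that depend only on $a$, and $C_b$ for those that also depend on $b$. On $x_0\le x\le x_*$ we have $w=w_\K$ and, with $U=R''/R$,
\begin{gather}
\tfrac32\kappa\le-\frac{w'}{w}\le3\kappa,\qquad |\Omega'|+|\Omega-\Omega_H|\le C_0w,\qquad |s'|\le \frac{C_0}{b},\nonumber\\
|R'|\le C_b(\lambda+w),\qquad \int_{x_0}^{x_*}\frac{U^2}{w}\,dx\le C_b .\label{bounds}
\end{gather}
The last bound holds because $U=O(w)$ for $x\le L$, whereas $U=O(\lambda)$ and $w\ge\lambda^2/R_+^2$ on $[L,x_*]$. The Kerr metric obeys (\ref{bounds}) too, with $x_*=\infty$. In the wormhole, for $x\ge x_*$,
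\begin{equation}\label{beyond}
s=U=0,\qquad\Omega=\Omega_H,\qquad w'<0,\qquad (F^2)'\le0 .
\end{equation}
Indeed, on $[x_*,x_*+b]$ the cutoff $\tilde s$ passes from the decreasing function $w_\K$ to the smaller decreasing function $\lambda^2/R_\infty^2$. Likewise, in $F^2=R^2w$ it passes from the decreasing function $R_\infty^2w_\K$ to the smaller constant $\lambda^2$.

\section{Geodesics}

We begin with free fall. A geodesic of mass $\mu$ has conserved momenta $p_t$ and $p_\phi$. Let $p_D$ and $p_Z$ be the components of its momentum along $D$ and $Z$, and let $\Lambda=p_\theta^2+p_Z^2$. The mass shell condition reads
\begin{equation}
p_D^2=p_x^2+Q,\qquad Q=w\Lambda+\mu^2F^2 .
\end{equation}
The function $F$ is bounded above and below by positive constants. Since $p_D$ and $p_Z\sin\theta$ are bounded along the geodesic, so are the derivatives of $t$ and $x$ with respect to the affine parameter. On a bounded parameter interval the geodesic thus stays in a compact part of phase space. This holds for either sign of $\mu^2$, so that the wormhole is geodesically complete.

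Now take $\mu^2\ge0$, and let a dot denote $F^2$ times the affine derivative. Then $\dot x=p_x$ and
\begin{equation}\label{force}
\dot p_x=-\tfrac12w'\Lambda-\tfrac12\mu^2\p_xF^2+\Omega'p_Dp_\phi-ws'a\sin\theta\,p_Zp_t .
\end{equation}
On $[x_0,x_*]$ the bounds (\ref{bounds}) give $-\p_x\ln F^2\ge\kappa$, so the first two terms add up to at least $\kappa Q/2$. To estimate the others we use
\begin{equation}\label{frame}
q\,\p_t=D-\Omega\sin\theta\,Z,\qquad q\,\p_\phi=\sin\theta\,Z-sa\sin^2\!\theta\,D ,
\end{equation}
which gives $|p_t|+|p_\phi|\le C_0(|p_D|+\sqrt\Lambda)$. When $p_x^2\le Q$, the last two terms of (\ref{force}) are then at most $C_0(\sqrt w+1/b)Q$. For large $b$ and $x_0$ we conclude that
\begin{equation}\label{push}
\dot p_x\ge\kappa p_D^2/8\qquad\hbox{whenever}\qquad p_x^2\le p_D^2/2 .
\end{equation}
Moreover $|p_D|\ge\sqrt w\,(|p_t|+|p_\phi|)/C_0$ is bounded away from zero on $[x_0,x_*]$, since $p_t$ and $p_\phi$ cannot both vanish on a causal geodesic. A particle with $p_x\ge0$ therefore acquires a positive $p_x$, keeps it, and reaches $x_*$. Beyond $x_*$ we have $\dot p_x\ge0$ by (\ref{beyond}). Thus \emph{every particle or light ray that falls past $x_0$ escapes to the other infinity.} Accretion is irreversible, and there is no analog of the bounce found in \cite{DS}.

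The same argument applies backward along the geodesic. In addition, a light ray with $p_x=0$ at $x\ge x_*$ has $\dot p_x>0$. No light ray which stays in a bounded range of $x$ can therefore meet the region $x\ge x_0$. The trapped rays are exactly the unstable spherical photon orbits of Kerr, and there is no stable light ring.

\section{Waves in the throat}

Let us turn to a massless scalar field $\psi=u/R$. For the metric (\ref{metric}) one has $\sqrt{-g}=F^2R^2\sin\theta$, so that $\Box\psi=G/RF^2$ becomes
\begin{equation}\label{wave}
Pu\equiv-D^2u+\p_x^2u+w\Big(\frac1{\sin\theta}\p_\theta\sin\theta\,\p_\theta+Z^2\Big)u-Uu=G .
\end{equation}
The operator $P$ is symmetric for the measure $dt\,dx\,d\sigma$, where $d\sigma=\sin\theta\,d\theta\,d\phi$. It is invariant under the reflection $(t,\phi)\to(-t,-\phi)$, which sends $\ell_\pm$ to $-\ell_\mp$. It does not separate in the layer where $s$ varies, and we shall not need separation. Solutions are taken to be smooth, with compact support on each time slice.

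Put $Y[u]=(\p_\theta u)^2+(Zu)^2$. The energy at time $t$ is
\begin{equation}
E(t)=\int\left[(D\psi)^2+(\p_x\psi)^2+wY[\psi]\right]R^2\,dx\,d\sigma ,
\end{equation}
and $E_X(t)$ is the part of it in $x\le X$. For a set $I$ of values of $x$, we denote by $\|u\|_I$ the $L^2$ norm over $[0,\tau]\times I\times S^2$. The norm $\|u\|_{1,I}$ also includes $\p_tu$, $\p_xu$ and the gradient on the unit sphere, and $\|G\|$ is the $L^2$ norm over $0\le t\le\tau$. From now on $C$ is independent of $\tau$ and $\lambda$, while $C_\lambda$ is independent of $\tau$ only. We recall that, by Hardy's inequality, the energy controls the $L^2$ norm of $u$ on any bounded part of a slice.

Here is what we take from the theory of the Kerr metric. \emph{There is a compact interval $\Itr$, containing the trapped light rays, with the following property. Let $I\subset(-\infty,X]$ be a compact set disjoint from $\Itr$. If $u$ solves (\ref{wave}) on Kerr, with data at $t=0$ supported in $x\le X$ and with $G$ supported in $I$, then}
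\begin{equation}\label{kerr}
E_X(\tau)+\|u\|_{1,I}^2+\|u\|^2_{\Itr}\le C\left(E(0)+\|G\|^2\right),\qquad C=C(a,X,I).
\end{equation}
For $G=0$ this is contained in Theorems 3.1 and 3.2 of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRSR}. The form with a source is Theorem 3.1 of \cite{DHRT}, where $G$ also appears multiplied by $u$ and its first derivatives. Because $G$ is supported away from $\Itr$, that term is absorbed by the Cauchy--Schwarz inequality. The slices of \cite{DHRT} are null at large $r$. One passes to ours by a finite-time energy estimate in a bounded region, and by conservation of the $\p_t$-energy outside it.

We take $x_0-1$ to the right of $\Itr$, and name three intervals:
\[
I_0=[x_0,x_0+2],\qquad I_1=[x_0-1,x_0+3],\qquad J=[L-1,L].
\]
If $u$ solves the Kerr equation only for $x\le L$, we can apply (\ref{kerr}) to $\chi(x-x_0-1)u$. For $I\subset(-\infty,x_0+1]$ as above, this gives
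\begin{equation}\label{outside}
E_{x_0+1}(\tau)+\|u\|_{1,I}^2+\|u\|^2_{\Itr}\le C\left(E_{x_0+2}(0)+\|G\|^2+\|u\|^2_{1,I_0}\right).
\end{equation}
Everything thus depends on controlling $u$ in $I_0$. We do this with two estimates. The first says that deep in the throat a wave is almost purely ingoing. The second says that an almost ingoing wave has almost no effect on the exterior.

\medskip\noindent{\bf Waves become ingoing.}
The method is an adaptation of the red-shift and $r^p$ multipliers of Dafermos and Rodnianski \cite{DR}. Let $y\in[x_0,x_0+3]$, and let $Pu=0$ for $x\ge y$, either on the wormhole or on Kerr. We use
\[
D^2-\p_x^2=\ell_\mp\ell_\pm\pm\Omega'\p_\phi,\qquad [Z,\ell_\pm]=\mp s'a\sin\theta\,\p_t .
\]
Multiplying $-Pu=0$ by $2f_\pm(x)\ell_\pm u$ and integrating over the sphere, we find
\begin{multline}\label{identity}
\p_t\!\int\! e_\pm\,d\sigma\pm\p_x\!\int\! f_\pm\left[wY-(\ell_\pm u)^2\right]d\sigma\\
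\pm\int\left[f_\pm'(\ell_\pm u)^2-(f_\pm w)'Y\right]d\sigma=\int\! N_\pm\,d\sigma ,
\end{multline}
where $Y=Y[u]$ and
\begin{align*}
e_\pm&=f_\pm\left[(\ell_\pm u)^2+wY-2wsa\sin\theta\;\ell_\pm u\;Zu\right],\\
N_\pm&=2f_\pm\left[\mp\Omega'\,\p_\phi u\;\ell_\pm u\pm ws'a\sin\theta\;\p_tu\;Zu-Uu\;\ell_\pm u\right].
\end{align*}
For $f_\pm>0$ the densities $e_\pm$ are nonnegative, as $a^2w<1$. Adding the two identities produces the bulk term
\[
{\cal B}=f_+'(\ell_+u)^2-f_-'(\ell_-u)^2-\big((f_+-f_-)w\big)'Y .
\]

On $[x_0,x_*]$ we choose
\begin{equation}
f_+=\frac hw,\qquad f_-=h=\exp\Big(-\!\int_{x_0}^xk\Big),\qquad k=\sqrt w+\frac\kappa2\,{\bf 1}_{[L-1,L+b]} .
\end{equation}
For large $x_0$ we have $k\le\kappa$ and $1/C_b\le h\le1$. By (\ref{bounds}), $f_+'\ge\kappa h/2w$. Also $-f_-'=kh$, and $-((f_+-f_-)w)'=kh(1-w)+hw'\ge kh/2$. Hence
\begin{equation}
{\cal B}\ge\frac\kappa2\,h\,(\alpha^2+\beta^2),\qquad \alpha^2=\frac{(\ell_+u)^2}{w},\qquad\beta^2=k\left[(\ell_-u)^2+Y\right].
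\end{equation}
By (\ref{frame}), $|\p_tu|+|\p_\phi u|\le C_0(\sqrt w\,\alpha+\beta/\sqrt k)$. The three types of terms in $N_\pm$ are now estimated as follows.
\begin{itemize}
\item Since $k\ge\sqrt w$, the terms with $\Omega'$ are at most $C_0w^{1/4}h(\alpha^2+\beta^2)$.
\item Since $k\ge\kappa/2$ wherever $s'\ne0$, the terms with $s'$ are at most $C_0b^{-1}h(\alpha^2+\beta^2)$.
\item The terms with $U$ are at most $(\kappa/8)h(\alpha^2+\beta^2)+C_0U^2u^2/w$.
\end{itemize}
We now fix $b$, large enough for (\ref{push}) as well, so that for large $x_0$
\begin{equation}\label{errors}
|N_+|+|N_-|\le\tfrac12{\cal B}+C_0U^2u^2/w .
\end{equation}
On Kerr this covers all $x\ge x_0$. On the wormhole $N_\pm=0$ for $x>x_*$, and there we continue the weights by
\[
f_+=f_+(x_*)\frac{3-z}2,\qquad f_-=f_-(x_*)\frac{1+z}2,\qquad z=\frac{w}{w(x_*)}\in(0,1].
\]
They are bounded. As $z'<0$ and $f_+(x_*)>3f_-(x_*)$, all three coefficients of $\cal B$ remain strictly positive.

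Choose $x_1\in[y,y+1]$ at which the integral of $u^2$ and of its squared derivatives over $[0,\tau]\times S^2$ is at most its mean value $\|u\|_{1,[y,y+1]}^2$. Let $n(x)$ and $n_+(x)$ be the $L^2$ norms of $u$ and $\ell_+u$ on $[0,\tau]\times S^2$. Integrating (\ref{identity}) over $x\ge x_1$, $0\le t\le\tau$, and using (\ref{errors}) and (\ref{bounds}), we get
\begin{equation}\label{step1}
\int{\cal B}\le C\left(\|u\|_{1,[y,y+1]}^2+{\cal D}^2\right)+C_b\sup_{[x_1,x_*]}n^2 .
\end{equation}
Here ${\cal D}^2$ is the integral at $t=0$ of $e_++e_-$ over $x\ge y$, plus that of $u^2$ over $y\le x\le x_*$.

To control $n$ we integrate $\ell_+(u^2)=2u\,\ell_+u$, which gives
\begin{equation}\label{transport}
(n^2)'\le2nn_++\int_{t=0}u^2\,d\sigma .
\end{equation}
It follows that
\[
\sup_{[x_1,x_*]}n^2\le2n(x_1)^2+2{\cal D}^2+4\Big(\int_{x_1}^{x_*}\!n_+\,dx\Big)^2,
\]
and the last term is at most $C_b\big(\int_{x_0}^\infty w_\K\,dx\big)\int{\cal B}$. For large $x_0$ it can be absorbed in (\ref{step1}). On $J$ we have $w\le C_b\lambda^2$ and $k\ge\kappa/2$, so we arrive at our first estimate:
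\begin{equation}\label{ingoing}
\Big(\int{\cal B}\Big)^{1/2}+\frac1\lambda\|\ell_+u\|_J+\|u\|_{1,J}+\sup_{[y+1,x_*]}n\le C\left(\|u\|_{1,[y,y+1]}+{\cal D}\right).
\end{equation}

\medskip\noindent{\bf Ingoing waves do not act on the exterior.}
Let $d$ solve the source-free Kerr equation for $x\le L$, $t\ge0$, with zero data in $x\le L$. Nothing is assumed about $x>L$. We claim that
\begin{equation}\label{gate}
\|d\|_{1,I_0}\le C\left(\|\ell_+d\|_J+\lambda\|d\|_{1,J}\right).
\end{equation}
The proof is by duality. It is similar in spirit to the gluing of resolvent estimates in \cite{DV}.

Let $H$ be a test function supported in $0<t<\tau+1$, $x\in I_1$, and let $\|H\|$ be its full $L^2$ norm. Let $v$ be the advanced solution of $Pv=H$ on Kerr. We apply (\ref{kerr}), and then (\ref{ingoing}) with $y=x_0+3$ and ${\cal D}=0$, both reflected in time. This gives
\begin{equation}\label{adv}
\lambda^{-1}\|\ell_-v\|_J+\|v\|_{1,J}\le C\|H\| .
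\end{equation}
Since $J$ is at a distance greater than 2 from $I_1$, causality implies that $v$ vanishes on $J$ for $t\ge\tau$.

Let $\tilde d$ stand for either $d$ or $Td$, and let $\zeta=\chi(x-L+1)$. Green's formula gives
\begin{equation}\label{green}
\int\tilde dH=\int vP(\zeta\tilde d)=\int\zeta'\,(v\,\p_x\tilde d-\tilde d\,\p_xv)=\int\zeta'\,(v\,\ell_+\tilde d+\tilde d\,\ell_-v).
\end{equation}
In the last step we added $\zeta'D(\tilde dv)$, whose integral vanishes. Each of the two remaining terms contains a small factor. When $\tilde d=Td$, we commute $T$ with $\ell_+$ and move it onto $v$ in the first term. As $H$ is arbitrary, (\ref{adv}) shows that the $L^2$ norms of $d$ and $Td$ on $[0,\tau+1]\times I_1\times S^2$ are bounded by the right side of (\ref{gate}).

The other derivatives follow because $T$ is timelike on $I_1$. We have $D=T+O(w)\p_\phi$ and $Z\sin\theta=(1-a\Omega_H\sin^2\theta)\p_\phi+a\sin^2\theta\,T$. For large $x_0$, therefore, on $I_1$,
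\[
-(Dd)^2+(\p_xd)^2+wY[d]\ge C^{-1}|\p d|^2-C(Td)^2 ,
\]
where $\p d$ denotes all the first derivatives. Multiply $Pd=0$ by $\eta^2d$ and integrate by parts, where $\eta(t,x)$ is a cutoff equal to 1 on $[0,\tau]\times I_0$ and supported in $t<\tau+1$, $x\in I_1$. This bounds $\int\eta^2|\p d|^2$ by the two norms just estimated, and proves (\ref{gate}).

\section{Ergoregion stability}

We can now show that the wormhole is stable. Let $u$ be a source-free solution on it, with arbitrary compactly supported data, which may lie in the throat or on the other side. Let $u^\K$ be the Kerr solution with the same data multiplied by $\chi(x-L)$, and put $d=u-u^\K$.

By (\ref{kerr}) with $X=L+1$, we have $\|u^\K\|^2_{1,I_0}\le C_\lambda E(0)$. By Hardy's inequality, ${\cal D}^2\le C_\lambda E(0)$ for both solutions. We apply (\ref{gate}) to $d$, and then (\ref{ingoing}) with $y=x_0$ to $u$ and $u^\K$ separately. The result is
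\begin{equation}\label{loop}
\|d\|_{1,I_0}\le C\lambda\left(\|d\|_{1,I_0}+2\|u^\K\|_{1,I_0}+{\cal D}[u]+{\cal D}[u^\K]\right).
\end{equation}
This inequality describes one round trip between the exterior and the throat. Kerr may amplify the wave, but only by a bounded factor, while the throat sends back a fraction $O(\lambda)$ of it. All the norms are finite for finite $\tau$. If $C\lambda\le1/2$ we can absorb the first term on the right, and we get $\|u\|^2_{1,I_0}\le C_\lambda E(0)$ for every $\tau$.

The region $x\le x_0+1$ is then controlled by (\ref{outside}). In $x\ge x_0$ the Killing vector $T$ has a velocity $O(\sqrt w)$ in the frame (\ref{inverse}), so that its conserved energy is comparable to $E$. Its flux through a well chosen $x_1\in[x_0,x_0+1]$ is at most $C\|u\|^2_{1,I_0}$, which bounds the energy in $x\ge x_1$. Finally, (\ref{ingoing}) bounds the derivatives of $u$ on any compact interval in $x\ge x_0+1$, because $\cal B$ is strictly positive there, and (\ref{transport}) bounds $u$ itself.

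We have thus proved that \emph{there is a $\lambda_0(a)>0$ such that, for $\lambda<\lambda_0$ and any compact $I$ disjoint from $\Itr$, all source-free solutions on the wormhole obey}
\begin{equation}\label{stab}
E(\tau)+\|u\|_{1,I}^2+\|u\|_{\Itr}^2\le C_{\lambda,I}\,E(0)\qquad\hbox{\emph{for all }}\tau\ge0 .
\end{equation}
By density this extends to all data of finite energy. In particular there is no growing mode, whatever its frequency and angular momentum.

There is no conflict with \cite{Friedman,Moschidis}. In the flat end (\ref{flat}) the squared norm of $\p_t$ is $-\lambda^2+\Omega_H^2R^2\sin^2\theta$, so that for $a\neq0$ the ergoregion extends to the other infinity. Waves of negative energy escape there instead of accumulating.

\section{Ringing and echoes}

Let us now compare the signals seen outside. Fix $X$ and a compact set $I\subset(-\infty,X]$ disjoint from $\Itr$, and take $x_0>X$. Let $u$ and $u^\K$ be the solutions on the wormhole and on Kerr with the same data, supported in $x\le X$, and the same source $G$, supported in $I$.

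Inequality (\ref{loop}) holds again, now with ${\cal D}=0$. It gives $\|d\|_{1,I_0}\le C\lambda\|u^\K\|_{1,I_0}$. We bound the right side by (\ref{kerr}), and apply (\ref{outside}) to $d$, which has neither data nor source. We obtain our main result: \emph{for all small $\lambda$ and all $\tau\ge0$,}
\begin{equation}\label{main}
E_X[u-u^\K](\tau)+\|u-u^\K\|_{1,I}^2\le C\lambda^2\left(E(0)+\|G\|^2\right),
\end{equation}
\emph{where $C$ depends only on $a$, $X$ and $I$.}

No restriction on frequencies or multipoles is made, and no derivative is lost. The energy $E_X$ includes all the radiation on its way to our infinity. The whole Kerr waveform, with its quasi-normal ringing, is therefore reproduced up to an amplitude $O(\lambda)$. All the echoes together carry at most a fraction $O(\lambda^2)$ of the initial energy.

The power of $\lambda$ in (\ref{main}) is optimal, as one sees from nearly static sources. We first note a fact that will be used again. A bound such as (\ref{main}), for zero data, holds for each frequency and each azimuthal number $m$ separately. To see this, one projects $G$ on $e^{im\phi}$ and convolves it in time with test functions whose Fourier transforms concentrate at a given frequency. The same applies to Laplace transforms, after the squared inequality has been integrated against $e^{-2p\tau}d\tau$.

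Let $I$ be an interval, and suppose that $\|u-u^\K\|_I\le\epsilon\|G\|$ for zero data and all $G$ and $\tau$. Take a source with a fixed radial profile $G_0(x)\ge0$, $G_0\not\equiv0$, and put $j=RG_0$. The response $\psi_p$ at Laplace parameter $p>0$ solves a coercive elliptic problem, for which
\begin{multline*}
-\int j\psi_p\,dx\,d\sigma=\sup_\varphi\int\Big[2j\varphi-R^2\big((\p_x\varphi)^2+w(\p_\theta\varphi)^2\big)\\
-p^2R^2(1-ws^2a^2\sin^2\theta)\,\varphi^2\Big]dx\,d\sigma ,
\end{multline*}
the supremum being over axisymmetric test functions. As $p\downarrow0$ this increases to the supremum at $p=0$, where by averaging we may take $\varphi=\varphi(x)$.

In the variable $\xi=\int_{-\infty}^xdx/R^2\in(0,\xi_\infty)$, the limiting problem has the Green function $\min(\xi,\xi')-\xi\xi'/\xi_\infty$. On Kerr $\xi_\infty=\infty$, while on the wormhole $\xi_\infty=1/(\lambda R_+)+O(\ln(1/\lambda))$. The two suprema thus differ by
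\begin{equation}
\frac{4\pi}{\xi_\infty}\Big(\int j\xi\,dx\Big)^2\simeq4\pi\lambda R_+\Big(\int j\xi\,dx\Big)^2 .
\end{equation}
This difference is at most $4\pi\epsilon\int G_0^2\,dx$. Hence $\epsilon\ge\lambda/C$, as claimed.

\section{Dissipative properties}

A Kerr horizon absorbs some waves and amplifies others. Let us see how the wormhole, in which nothing is dissipated, does the same.

Let $u$ be the retarded solution with a source $G$ of compact support. By (\ref{stab}) it is square integrable in time on bounded regions. Denote by $\hat u$ its component proportional to $e^{-i\omega t+im\phi}$, normalized so that Plancherel's formula involves $\sum_m\int d\omega/2\pi$, and put $\varpi=\omega-m\Omega_H$. We write $|\hat u(x)|$ for the $L^2$ norm on the sphere, and $\|\hat G\|$ for the $L^2$ norm on a slice. Statements about $\omega$ hold almost everywhere.

The flux ${\cal F}=\im\int\bar{\hat u}\,\p_x\hat u\,d\sigma$ obeys ${\cal F}'=\im\int\bar{\hat u}\,\hat G\,d\sigma$. We define $A=-\cal F$ to the left of the source and $B=\cal F$ to its right, so that
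\begin{equation}\label{sum}
A+B=\im\int\bar{\hat u}\,\hat G\,dx\,d\sigma .
\end{equation}
Then $\omega A$ is the spectral density of the energy radiated to our infinity, and $\omega B$ is that of the energy swallowed by the hole. The $\p_t$-energy outside a large sphere starts from zero and is never negative. Applying this to each frequency, as above, gives $\omega A\ge0$.

To find the sign and the size of $B$, we go to the region $x\ge x_*$ to the right of the source. There each spherical harmonic component obeys
\[
\hat u_l''+\left[\varpi^2-l(l+1)w\right]\hat u_l=0 .
\]
For $\im\omega>0$ the retarded solution is square integrable in $x$, so in the flat end it is a multiple of the outgoing Riccati--Hankel function. This persists on the real axis for $\varpi\ne0$. Thus $\hat u_l\sim c_le^{i\varpi x}$ at infinity, and $B=\varpi\sum_l|c_l|^2$.

Given a point $x$, choose a phase $\gamma$ so that $\rho={\rm Re}(e^{i\gamma}\hat u_l)$ vanishes at $x$. The Wronskian gives $|\rho'(x)|\,|\hat u_l(x)|=|\varpi||c_l|^2$. On the other hand, since $w'<0$, the quantity $\rho'^2+[\varpi^2-l(l+1)w]\rho^2$ is nondecreasing, and it tends to $\varpi^2|c_l|^2$. Hence $|\rho'(x)|\le|\varpi||c_l|$, that is $|c_l|\le|\hat u_l(x)|$. Summing over $l$, we find
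\begin{equation}\label{sign}
0\le B/\varpi\le|\hat u(x)|^2 .
\end{equation}
The swallowed energy $\omega B$ is therefore nonpositive in the band $\omega\varpi<0$, which is the superradiant band of Kerr. This explains our choice of the angular velocity of the far end, since any other value would have shifted the band.

Now let $G$ be supported in a set $I$ as in Section 6. By (\ref{main}), (\ref{kerr}) and (\ref{ingoing}), $|\hat u(x_*)|\le C\|\hat G\|$. On Kerr we write instead
\[
B^\K=(\omega-m\Omega)\,|\hat u^\K|^2+\im\int\overline{\hat u^\K}\;\widehat{\ell_+u^\K}\,d\sigma .
\]
We average this over $J$, use (\ref{ingoing}), and let $\lambda\to0$, which leaves $B^\K$ unchanged and removes the last term. In both spacetimes we thus have
\begin{equation}\label{threshold}
0\le B/\varpi\le C\|\hat G\|^2,\qquad0\le B^\K/\varpi\le C\|\hat G\|^2 .
\end{equation}
Finally, we enlarge $I$ by an interval on each side of the source, and average $\cal F$ over these intervals. Then (\ref{main}) and (\ref{kerr}) give
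\begin{equation}\label{fluxes}
|A-A^\K|+|B-B^\K|\le C\lambda\|\hat G\|^2 ,
\end{equation}
uniformly in $\omega$ and $m$. Absorption and superradiant amplification are those of the black hole, up to $O(\lambda)$.

\section{Quantum effects}

There remains the test that was regarded in \cite{DS} as the decisive one. Let $\Phi$ be the quantized field $u$, and let $\Phi(G)=\int\Phi\,G\,dt\,dx\,d\sigma$ for a real test function $G$. This operator is expressed in terms of incoming waves by the \emph{advanced} solution with source $G$. In this section $A$ and $B$ refer to that solution, with the sign of $\cal F$ reversed in their definitions. By the reflection symmetry, the inequalities of Section 7 continue to hold, and (\ref{sum}) holds with the opposite sign.

On Kerr, Hawking radiation is described by the Unruh state \cite{Unruh,OW}. Waves coming from infinity are in their vacuum, and waves coming from the past horizon are thermal with respect to $T$, at the temperature $T_H=\kappa/2\pi$. This is the Gaussian state with variance
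\begin{equation}\label{state}
V(G)=\langle\Phi(G)^2\rangle=\sum_m\int\frac{d\omega}{2\pi}\,S,\qquad S={\rm sgn}(\omega)\,A+\coth\Big(\frac{\varpi}{2T_H}\Big)B .
\end{equation}
On the wormhole we use the same formula. It now means that no quanta come from our infinity, and that thermal radiation, of local temperature $T_H/\lambda$, comes from the other one.

Let us check that this defines a state on the whole wormhole. By Section 7,
\[
|A|+|B|\le S\le|A|+|B|+2T_HB/\varpi ,
\]
and the right side is integrable by (\ref{stab}) and (\ref{sign}). If $G=P\varphi$ for a test function $\varphi$, then $A=B=0$, so the field equation is respected. Write $[\Phi(G_1),\Phi(G_2)]=i\,{\cal C}(G_1,G_2)$. By (\ref{sum}), $|{\cal C}|/2$ is the modulus of the integral of the polarized form of $A+B$. At each frequency $A$ and $B$ are semidefinite forms, so the Cauchy--Schwarz inequality gives ${\cal C}^2\le4V(G_1)V(G_2)$. This is the condition for $V$ to be the variance of a Gaussian state \cite{KW}. The state is clearly stationary.

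We now compare the two states on test functions supported in $I$, which may for instance contain a distant detector. Equations (\ref{threshold}) and (\ref{fluxes}) give $|B-B^\K|\le C\min(\lambda,|\varpi|)\|\hat G\|^2$. Since $|\coth z|\le1+1/|z|$, it follows that
\begin{equation}\label{spectrum}
|S-S^\K|\le C\lambda\Big(1+\frac1{\lambda+|\varpi|}\Big)\|\hat G\|^2 .
\end{equation}
The spectrum $S^\K$ contains the Planck factor together with the exact grey-body factors of Kerr. The wormhole reproduces it with an error $O(\lambda)$ at every frequency away from the superradiant threshold.

For a test function, $\|\hat G\|$ decreases faster than any power of $\omega$ and $m$, so that integrating (\ref{spectrum}) costs only a logarithm. The commutator part of the two-point function is controlled by (\ref{fluxes}). Both bounds extend to pairs of test functions by polarization, and a time translation only multiplies the integrands by a phase. Let $G^{(t)}$ denote $G$ translated by $t$. We conclude that \emph{for any test functions $G_1,G_2$ supported in $I$,}
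\begin{equation}\label{corr}
\sup_{t\in\mathbb R}\left|\langle\Phi(G_1)\Phi(G_2^{(t)})\rangle_{\rm wormhole}-\langle\Phi(G_1)\Phi(G_2^{(t)})\rangle_{\rm Unruh}\right|\le C_{G_1,G_2}\,\lambda\ln\frac1\lambda .
\end{equation}
Both states being Gaussian, the same rate holds for all higher correlation functions.

The state (\ref{state}) has to be supplied, and we do not claim that a collapse would produce it. Nor have we studied its renormalized stress tensor. What (\ref{corr}) shows is that observing Hawking radiation, with its grey-body spectrum and its correlations, would not by itself establish a horizon.

\section{Conclusions}

We have constructed, for every subextremal Kerr black hole, a foil which has no horizon and no expiry time. For a massless scalar field it is stable in spite of its ergoregion. It reproduces ringing, absorption and superradiance with an error of order $\lambda$, and Hawking radiation with an error at most of order $\lambda\ln(1/\lambda)$. Three features of the geometry are responsible. The far side contains no second potential barrier, its clocks are slow by the factor $\lambda$, and it rotates with the horizon that it replaces.

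The role of $\lambda$ is different from that in \cite{DS}. There it sets the duration of the imitation, through its logarithm, and it must be so small that the curvature of the throat, of order $1/(\lambda M)^2$, is far beyond the Planck scale. Here the curvature of the matter layer scales in the same way, but $\lambda$ sets only the accuracy. One fixed value serves for all time, and for an astrophysical mass it can be extremely small while the curvature stays well below the Planck scale.

Our proofs concern geodesics and the scalar field. The constants are not explicit, and we have not controlled them as $|a|\to M$. We have not treated electromagnetic fields, for which one would need the analogs of (\ref{kerr}) and (\ref{ingoing}). Gravitational perturbations and the backreaction of accreted matter would also require a dynamical model of the exotic layer, which we have not given. An argument that excludes all wormholes will have to use such further information, since no scalar measurement of the kind considered here, at finite accuracy, can do so.

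\end{document}
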